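\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conjecture}[equation]{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\shTor}{\mathcal{T}\!\mathit{or}}
\newcommand{\sh}{\mathcal}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}

\title{Critical transversality in dimension three and higher}
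\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sigma$ be an automorphism of a variety $X$ in characteristic zero, and let $Z$ be a subvariety. Whether the graded algebras built from these data are noetherian depends on whether the translates $\sigma^n Z$ are eventually homologically transverse to each fixed subscheme $Y$. Sierra conjectured that it suffices to test $\sigma$-invariant $Y$. Bell, Satriano and Sierra conjectured that for each $Y$ the set of $n$ where transversality fails is eventually periodic. Both statements hold on nonsingular surfaces. We show that both are false in every dimension at least $3$. The first fails even for an automorphism with no proper invariant subvarieties. For the second, the exceptional set can be the set of perfect squares, and no algorithm decides whether it is finite.
\end{abstract}

\maketitle
\tableofcontents

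\section{Introduction}\label{INTRO}

A recurring task in noncommutative projective geometry is to decide from geometric data whether a graded algebra is noetherian. For birationally commutative algebras, the answer is a transversality condition on the orbit of a subscheme under an automorphism. Two conjectures predict how this condition can fail. In this paper we disprove both.

We first fix some terms. The field $\kk$ is algebraically closed of characteristic zero. Let $X$ be a variety and let $\sigma \in \Aut(X)$. A closed subscheme is {\em periodic} if a nonzero power of $\sigma$ fixes it. The automorphism $\sigma$ is {\em wild} if $\emptyset$ and $X$ are its only invariant closed subsets; they are then its only periodic closed subschemes.

\begin{defn}\label{def-CT}
(\cite{S-idealizer, S-class}) Closed subschemes $Z$ and $Y$ of $X$ are {\em homologically transverse} if $\shTor_i^X(\OO_Z, \OO_Y) = 0$ for every $i \geq 1$. The family $\{\sigma^n Z\}$ is {\em critically transverse} if each closed subscheme $Y$ is homologically transverse to $\sigma^n Z$ for all but finitely many $n \in \ZZ$.
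\end{defn}

The simplest algebras governed by this condition are idealizers. Suppose that $X$ is projective and that $\LL$ is a $\sigma$-ample invertible sheaf. Write $\sh{F}^{\sigma}$ for $\sigma^* \sh{F}$, and put $\LL_n := \LL \otimes \LL^{\sigma} \otimes \cdots \otimes \LL^{\sigma^{n-1}}$. Inside the twisted homogeneous coordinate ring $B(X, \LL, \sigma) = \bigoplus_{n \geq 0} H^0(X, \LL_n)$ of \cite{AV} lies the subring
\[ R(X, \LL, \sigma, Z) := \kk \oplus \bigoplus_{n \geq 1} H^0(X, \sh{I}_Z \LL_n). \]

\begin{theorem}\label{ithm-idealizer}
{\em (\cite{S-idealizer})}
Let $Z$ be a subvariety such that, for each $p \in X$, only finitely many $n$ satisfy $\sigma^n(p) \in Z$. Then $R(X, \LL, \sigma, Z)$ is right noetherian. If $\{\sigma^n Z\}$ is critically transverse, it is also left noetherian. \qed
\end{theorem}

Sierra's classification of birationally commutative projective surfaces \cite{S-class} uses the converse mechanism, which also appears in Section~\ref{RINGS} below. One moves the defining subscheme along its orbit, against a single test subscheme, and each failure of transversality forces a new generator of a one-sided ideal. On a surface, infinitely many failures can be traced to one orbit, and hence to an invariant curve or a periodic point. It has been expected that the same is true in all dimensions.

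\begin{conjecture}\label{conj-S}
{\em (Sierra \cite[Section~5]{S-idealizer})}
Let $Z$ be a subvariety of a projective variety $X$, and let $\sigma \in \Aut(X)$. Then $\{\sigma^n Z\}$ is critically transverse if and only if $Z$ is homologically transverse to every reduced $\sigma$-invariant subscheme of $X$.
\end{conjecture}

The second conjecture is a version of the dynamical Mordell--Lang conjecture for sheaves. We state it for automorphisms, the case that arises in ring theory. A set of positive integers is {\em eventually periodic} if it differs by a finite set from a finite union of arithmetic progressions.

\begin{conjecture}\label{conj-BSS}
{\em (Bell--Satriano--Sierra \cite{BSS})}
Let $\sigma$ be an automorphism of a quasi-projective variety $X$, let $\sh{M}$ and $\sh{N}$ be coherent sheaves, and let $i \geq 1$. Then the set of $n \geq 1$ with $\shTor_i^X((\sigma^n)^* \sh{M}, \sh{N}) \neq 0$ is eventually periodic.
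\end{conjecture}

For points and for divisors on a nonsingular variety, Conjecture~\ref{conj-S} follows from the theorem of Bell, Ghioca and Tucker \cite{BGT}. It therefore holds on nonsingular surfaces. Conjecture~\ref{conj-BSS} is proved for nonsingular surfaces in \cite{BSS}. Both are also known when $\sigma$ belongs to an algebraic group acting on $X$ \cite{S-idealizer, BSS}. As far as we know, both have remained open in dimension $3$ and above.

Our first result is:

\begin{theorem}\label{ithm-S}
In each of the following two cases, there is a nonsingular subvariety $Z \subset X$ that is homologically transverse to every periodic subscheme, while $\{\sigma^n Z\}$ is not critically transverse.

$(1)$ $X = E^3 \times \PP^{d-3}$, where $E$ is an elliptic curve and $d \geq 3$ is arbitrary, with a suitable automorphism $\sigma$.

$(2)$ $X = E^5$, with a suitable wild automorphism $\sigma$.
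\end{theorem}

In case (2), Conjecture~\ref{conj-S} predicts that the translates of {\em every} subvariety are critically transverse. Both automorphisms admit $\sigma$-ample sheaves, so the failure is seen by graded rings.

\begin{corollary}\label{icor-ring}
For $X$, $\sigma$ and $Z$ as constructed in Theorem~\ref{ithm-S}, every ample invertible sheaf $\LL$ is $\sigma$-ample, and $R(X, \LL, \sigma, Z)$ is right but not left noetherian.
\end{corollary}

For closed subschemes $Z$ and $Y$, put
\[ T(Z,Y) := \{ n \geq 1 \mid \shTor_1^X(\OO_{\sigma^n Z}, \OO_Y) \neq 0 \}. \]
This is the set in Conjecture~\ref{conj-BSS} for $\sh{M} = \OO_Y$, $\sh{N} = \OO_Z$ and $i = 1$.

\begin{theorem}\label{ithm-BSS}
There are automorphisms of nonsingular affine varieties of every dimension $d \geq 3$, and of nonsingular projective varieties of every dimension $d \geq 4$, with nonsingular subvarieties $Z$ and $Y$ such that $T(Z,Y)$ is not eventually periodic.
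\end{theorem}

In fact, these sets are complicated enough to encode Hilbert's tenth problem.

\begin{theorem}\label{ithm-universal}
Let $r \geq 1$ and let $X := \Gm^{3r} \times \Aff^{3r+1}$. There are an automorphism $\sigma$ of $X$, whose $n$th iterate has degree $O(n^2)$, and a nonsingular subvariety $Z$ with the following property. From any $P \in \ZZ[m, e_1, \ldots, e_r]$ one can write down a closed subscheme $Y_P$ such that
\[ T(Z, Y_P) = \{ n \geq 1 \mid P(n, e_1, \ldots, e_r) = 0 \text{ for some positive divisors } e_i \text{ of } n \}. \]
In particular, the set of perfect squares occurs. For $r$ large, no algorithm decides from $P$ whether $T(Z,Y_P)$ is empty, or whether it is finite.
\end{theorem}

The positive results above follow the orbit of a single point. In all of our examples, the point of $Z$ that lands on $Y$ changes with $n$. For Theorem~\ref{ithm-S} it moves polynomially in $n$. For Theorems~\ref{ithm-BSS} and~\ref{ithm-universal} it runs through roots of unity or torsion points of growing order.

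Some of the ingredients are borrowed. Time-reversing symmetries are a classical source of unexpected intersections, and Dujardin and Favre \cite{DF} use them in the dynamical Manin--Mumford problem. The integers with $\gcd(n, F_n) > 1$, where $F_n$ is a Fibonacci number, are studied in \cite{ST}. For {\em non-invertible} maps, aperiodic intersection sets are much easier to produce, because a coordinate can be multiplied by zero at a chosen time. We recall that examples of aperiodic intersection sets for self-maps have been given by J.~Lee and G.~Nam, in answer to a question of Xie, and we claim nothing for non-invertible maps.

The paper is arranged as follows. Section~\ref{BACKGROUND} gathers the facts that we quote. Sections~\ref{REV} and~\ref{WILD} construct the two examples of Theorem~\ref{ithm-S}, and Section~\ref{RINGS} passes to idealizers. Sections~\ref{APER} and~\ref{GAUSS} construct the examples for Conjecture~\ref{conj-BSS}. In Section~\ref{FINAL} we assemble the proofs and list what is left open.

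\section{Notation and background}\label{BACKGROUND}

Varieties are integral and subvarieties are closed. The following standard lemma turns our questions about $\shTor$ into questions about intersections.

\begin{lemma}\label{lem-tor}
Let $Z$ be a nonsingular subvariety of a nonsingular variety $X$, and let $Y$ be a closed subscheme with $\dim Z + \dim Y < \dim X$. Then $\shTor_1^X(\OO_Z, \OO_Y) \neq 0$ if and only if $Z \cap Y \neq \emptyset$. Consequently,
\[ T(Z,Y) = \{ n \geq 1 \mid \sigma^n Z \cap Y \neq \emptyset \}. \]
\end{lemma}

\begin{proof}
The sheaf is supported on $Z \cap Y$. At a closed point $p$ of this intersection, $Z$ is defined by a regular sequence $f_1, \ldots, f_c$, where $c = \dim X - \dim Z$. The stalk of $\shTor_1$ at $p$ is the first Koszul homology of this sequence on $\OO_{Y,p}$. If it vanished, the sequence would be regular on $\OO_{Y,p}$ by \cite[Theorem~16.5]{Mat}. This would give $c \leq \dim Y$, contrary to hypothesis.
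\end{proof}

We use one half of the description of wild automorphisms by Reichstein, Rogalski and Zhang.

\begin{theorem}\label{thm-RRZ}
{\em (\cite[Section~7]{RRZ})}
Let $A$ be an abelian variety, let $\alpha$ be a group automorphism with $\alpha - 1$ nilpotent, and let $b \in A$. If the image of $b$ generates a dense subgroup of $A/(\alpha - 1)A$, then $p \mapsto \alpha(p) + b$ is wild. \qed
\end{theorem}

Throughout, $E$ is an elliptic curve over $\kk$. The group $E(\kk)$ has infinite rank \cite{FJ}. In particular, it contains two points that are linearly independent over $\End(E)$.

Finally, an invertible sheaf $\LL$ on a projective variety is {\em $\sigma$-ample} if, for each coherent $\sh{F}$ and all $n \gg 0$, the sheaf $\sh{F} \otimes \LL_n$ is globally generated and has no higher cohomology. By \cite[Theorem~1.2]{Keeler}, the same is then true of $\LL_n \otimes \sh{F}^{\sigma^n}$. By the same theorem, if $\sigma$ acts unipotently on divisors modulo numerical equivalence, then every ample invertible sheaf is $\sigma$-ample.

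\section{Reversible automorphisms}\label{REV}

Suppose that an involution $\iota$ conjugates $\sigma$ to $\sigma^{-1}$. If $\iota$ fixes $\sigma^m(p)$, then $\sigma^{2m}(p) = \iota(p)$. When $\iota$ fixes a divisor, this can force a curve $Z$ to meet infinitely many translates of $\iota Z$, whatever the dimension of $X$. We apply this in a situation where the periodic subschemes are easy to describe.

\begin{notation}\label{not-rev}
Let $b \in E$ have infinite order, and define an automorphism of $E^2$ by $\tau(x,y) := (x + 2b,\ y + x + b)$. Then
\begin{equation}\label{eq-tau}
\tau^n(x,y) = (x + 2nb,\ y + nx + n^2 b)
\end{equation}
for all $n \in \ZZ$. By Theorem~\ref{thm-RRZ}, $\tau$ is wild. Let $S$ be a nonsingular projective variety of positive dimension, and let $X := E^2 \times S$, with projection $\pi: X \to S$. Put
\[ \sigma(x,y,w) := (\tau(x,y), w), \qquad \iota(x,y,w) := (-x, y, w). \]
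\end{notation}

\begin{lemma}\label{lem-periodic}
Every periodic subscheme of $X$ has the form $E^2 \times V'$ for a closed subscheme $V'$ of $S$.
\end{lemma}

\begin{proof}
Let $V$ be fixed by $\sigma^m$, where $m \geq 1$. We work in the category of $\tau^m$-equivariant quasicoherent sheaves on $E^2$. Since $\tau$ is wild, $\OO_{E^2}$ is a simple object there, and its endomorphism ring is $\kk$.

Let $\Spec A$ be an affine open subset of $S$. The projection $E^2 \times \Spec A \to E^2$ is affine, and it pushes $\sh{I}_V$ forward to a subobject of $\OO_{E^2} \otimes_{\kk} A$. The latter is a direct sum of copies of $\OO_{E^2}$. So the subobject equals $\OO_{E^2} \otimes_{\kk} I$ for a subspace $I$ of $A$. This subspace is the set of global sections of $\sh{I}_V$ over $E^2 \times \Spec A$, and is thus an ideal. These ideals glue to define $V'$.
\end{proof}

\begin{proposition}\label{prop-rev}
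Let $Z \subset X$ be a nonsingular subvariety such that $\pi|_Z$ is finite and surjective and the coordinate $x$ is not constant on $Z$. Then:

$(1)$ $Z$ is homologically transverse to every periodic subscheme;

$(2)$ for each $p \in X$, only finitely many $n$ satisfy $\sigma^n(p) \in Z$;

$(3)$ there is a curve $Y$ such that $\sigma^n Z \cap Y$ is nonempty for every $n \in \ZZ$, and is finite for all but finitely many $n$.
\end{proposition}

\begin{proof}
(1) A finite surjection of nonsingular varieties is flat, so $Z$ is flat over $S$. A locally free resolution of $\OO_{V'}$ on $S$ pulls back to a resolution of $\OO_{E^2 \times V'}$ on $X$, and by flatness it stays exact on $Z$. Now apply Lemma~\ref{lem-periodic}.

(2) The orbit of $p$ lies in one fibre of $\pi$, which meets $Z$ in a finite set. The points $\sigma^n(p)$ are distinct, because $b$ has infinite order.

(3) Choose an irreducible curve $C \subseteq Z$ on which $x$ is not constant, and let $Y := \iota C$. The map $x: C \to E$ is surjective. So for each $n$ there is a point $p_n = (-nb, y, w) \in C$. By \eqref{eq-tau},
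\[ \sigma^n(p_n) = (nb,\ y - n^2 b + n^2 b,\ w) = \iota(p_n) \in Y. \]
The intersection is finite unless $Y \subseteq \sigma^n Z$. By (2), this containment holds for only finitely many $n$.
\end{proof}

When $S = E$, the proposition applies to every nonsingular curve in $E^3$ on which the first and third coordinates are not constant. The simplest instance is $Z = \{(t,0,t)\}$ and $Y = \{(-t,0,t)\}$.

\section{A wild automorphism}\label{WILD}

The automorphism of Section~\ref{REV} preserves a fibration, and one might hope that this is the cause of the trouble. We now give an example with no invariant subvarieties to blame.

\begin{notation}\label{not-wild}
Let $s, t \in E$ be linearly independent over $\End(E)$. Put $a := -3s - 3t$ and $c := -s$. On $X := E^5$, let $\sigma$ send $(x_1, x_2, x_3, y_1, y_2)$ to
\[ (x_1 + a,\ \ x_2 + 2x_1 + a,\ \ x_3 + 3x_2 + 3x_1 + a,\ \ y_1 + c,\ \ y_2 + 2y_1 + c). \]
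Define two abelian surfaces in $X$ by
\[ Z := \{ (u, v, 0, u, 2v) \mid u, v \in E \}, \qquad Y := \{ (u, v, 0, 0, -v) \mid u, v \in E \}. \]
\end{notation}

By the binomial theorem, $\sigma^n$ sends $(x_1, x_2, x_3, y_1, y_2)$ to
\begin{multline}\label{eq-wild}
(x_1 + na,\ \ x_2 + 2n x_1 + n^2 a,\ \ x_3 + 3n x_2 + 3n^2 x_1 + n^3 a, \\
y_1 + nc,\ \ y_2 + 2n y_1 + n^2 c).
\end{multline}

\begin{proposition}\label{prop-wild}
With Notation~\ref{not-wild}:

$(1)$ $\sigma$ is wild;

$(2)$ for each $p \in X$, at most one $n$ satisfies $\sigma^n(p) \in Z$;

$(3)$ $\sigma^n Z \cap Y$ is finite and nonempty for every $n \neq 0$.
\end{proposition}

\begin{proof}
(1) The linear part $\alpha$ of $\sigma$ is unipotent, and $(\alpha - 1)X = \{x_1 = y_1 = 0\}$. The translation part of $\sigma$ maps to $(a,c)$ in the quotient $E^2$. Every proper closed subgroup of $E^2$ is killed by a nonzero homomorphism $E^2 \to E$. Since $a$ and $c$ are independent over $\End(E)$, no such subgroup contains $(a,c)$. Theorem~\ref{thm-RRZ} applies.

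(2) The function $x_1 - y_1$ vanishes on $Z$. Each application of $\sigma$ adds to it the point $a - c$, which has infinite order.

(3) Let $p_n := (ns,\ n^2 t,\ 0,\ ns,\ 2n^2 t) \in Z$. By \eqref{eq-wild}, the coordinates of $\sigma^n(p_n)$ are
\begin{align*}
x_1 &= n(s + a), & x_2 &= n^2(t + 2s + a) = -n^2(s + 2t), \\
x_3 &= n^3(3t + 3s + a) = 0, && \\
y_1 &= n(s + c) = 0, & y_2 &= n^2(2t + 2s + c) = n^2(s + 2t).
\end{align*}
So $\sigma^n(p_n) \in Y$. Conversely, if $\sigma^n(u,v,0,u,2v) \in Y$, then $u = -nc$ and $3nv + 3n^2 u + n^3 a = 0$. For $n \neq 0$ these equations have finitely many solutions.
\end{proof}

\section{Idealizers}\label{RINGS}

We now turn the intersection points of the last two sections into generators of a left ideal. The left ideal is of the kind used in \cite[Section~6]{S-class}. The next result is a special case of a criterion in \cite{S-idealizer}; we include the proof because it is short.

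\begin{proposition}\label{prop-ideal}
Let $X$ be projective, let $\LL$ be $\sigma$-ample, and let $Z$ and $Y$ be closed subschemes. Suppose that there are infinitely many $n \in T(Z,Y)$ for which $\sigma^n Z \cap Y$ is finite. Then $R := R(X, \LL, \sigma, Z)$ is not left noetherian.
\end{proposition}

\begin{proof}
Put $\sh{I} := \sh{I}_Z$ and $\sh{J} := \sh{I}_Y$. Consider the left ideal $J$ of $R$ with
\[ J_n := H^0\bigl(X, (\sh{I} \cap \sh{J}^{\sigma^n}) \LL_n\bigr) \qquad (n \geq 1). \]
We have $(R_{\geq 1} J)_n \subseteq H^0(X, \sh{I} \sh{J}^{\sigma^n} \LL_n)$. If $J$ were finitely generated, this last space would equal $J_n$ for all $n \gg 0$.

Let $n$ be a large integer as in the statement. There is an exact sequence
\[ 0 \to \sh{I} \sh{J}^{\sigma^n} \to \sh{I} \cap \sh{J}^{\sigma^n} \to \shTor_1^X(\OO_Z, \OO_{\sigma^{-n} Y}) \to 0, \]
whose last term is nonzero of finite length. It is therefore enough to prove that $H^1(X, \sh{I} \sh{J}^{\sigma^n} \LL_n) = 0$.

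By $\sigma$-ampleness, $\sh{I}$ has a left resolution $\sh{P}_\bullet$ by finite sums of sheaves $\LL_i^{-1}$. Likewise $\sh{J}$ has a left resolution $\sh{Q}_\bullet$ by finite sums of sheaves $(\LL_j^{-1})^{\sigma^{-j}}$. The terms of the complex
\[ \sh{C}_\bullet := \sh{P}_\bullet \otimes \sh{Q}_\bullet^{\sigma^n} \otimes \LL_n \]
are sums of sheaves $\LL_{n-i-j}^{\sigma^i}$. Since $n$ is large, the terms in homological degree at most $\dim X$ have no higher cohomology. Hence the first hypercohomology group of $\sh{C}_\bullet$ vanishes.

The higher homology sheaves of $\sh{C}_\bullet$ are supported on the finite set $Z \cap \sigma^{-n} Y$. It follows that $H^1(X, \sh{I} \otimes \sh{J}^{\sigma^n} \otimes \LL_n) = 0$. The surjection $\sh{I} \otimes \sh{J}^{\sigma^n} \to \sh{I}\sh{J}^{\sigma^n}$ has kernel supported on the same finite set, and the required vanishing follows.
\end{proof}

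\section{Aperiodic return sets}\label{APER}

In this section we give two counterexamples to Conjecture~\ref{conj-BSS} of small dimension. In both, the set $T(Z,Y)$ contains many multiples but almost no primes.

\begin{lemma}\label{lem-aperiodic}
Let $T$ be a set of positive integers containing only finitely many primes. Suppose that for every $m \geq 1$ there is an integer $n_0$, coprime to $m$, all of whose positive multiples lie in $T$. Then $T$ is not eventually periodic.
\end{lemma}

\begin{proof}
Suppose that $T$ is eventually periodic with period $m$, and take $n_0$ as in the statement. Then $n_0(1 + km) \in T$ for all $k \geq 0$. So $T$ contains all large integers congruent to $n_0$ modulo $m$. By Dirichlet's theorem, infinitely many of these are prime.
\end{proof}

Let $F_n$ be the Fibonacci numbers, with $F_0 = 0$ and $F_1 = 1$. Put
\[ G := \begin{pmatrix} 1 & 1 \\ 1 & 0 \end{pmatrix}, \qquad \text{so that} \qquad G^n = \begin{pmatrix} F_{n+1} & F_n \\ F_n & F_{n-1} \end{pmatrix} = F_n G + F_{n-1} I. \]
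A prime $\ell$ divides $F_n$ exactly when $G^n$ is scalar modulo $\ell$. In particular, if $\ell$ divides $F_n$, then it divides $F_{kn}$ for all $k \geq 1$.

\begin{lemma}\label{lem-fib}
If $r \geq 7$ is prime, then every prime factor $\ell$ of $F_{2r}$ is greater than $r$.
\end{lemma}

\begin{proof}
The order of $G$ in $\PGL_2(\mathbb{F}_\ell)$ divides $2r$. It is not $1$ or $2$, since $F_1 = F_2 = 1$. So $r$ divides this order, and hence divides $\ell(\ell - 1)(\ell + 1)$.

If $r = \ell$, then $G$ is not semisimple modulo $\ell$. Its characteristic polynomial has discriminant $5$, so $\ell = 5$, which is excluded. Thus $r$ divides $\ell \pm 1$. As $r - 1$ is not prime, we conclude that $\ell > r$.
\end{proof}

\begin{proposition}\label{prop-threefold}
Let $X := \Gm^2 \times \Aff^1$, and let
\[ \sigma(u,v,t) := (u^2 v,\ uv,\ t + v), \qquad Z := \{ v = 1,\ t = 0 \}. \]
Then $T(Z,Z)$ is not eventually periodic.
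\end{proposition}

\begin{proof}
On $\Gm^2$ the map $\sigma$ acts through the matrix $G^2$. So it is an automorphism, and
\[ \sigma^n(\zeta, 1, 0) = \Bigl( \zeta^{F_{2n+1}},\ \zeta^{F_{2n}},\ \sum_{k=0}^{n-1} \zeta^{F_{2k}} \Bigr). \]
By Lemma~\ref{lem-tor}, $n \in T(Z,Z)$ if and only if some $\zeta \in \kk^*$ satisfies
\begin{equation}\label{eq-return}
\zeta^{F_{2n}} = 1 \qquad \text{and} \qquad \sum_{k=0}^{n-1} \zeta^{F_{2k}} = 0.
\end{equation}
We check the two hypotheses of Lemma~\ref{lem-aperiodic}.

Suppose that $n \geq 7$ is prime and that $\zeta$ satisfies \eqref{eq-return}. By Lemma~\ref{lem-fib}, each of $1, \ldots, n$ is coprime to the order of $\zeta$. Applying Galois automorphisms to the vanishing sum, we find that the first $n$ power sums of the $n$ elements $\zeta^{F_{2k}}$ are zero. Newton's identities then force these elements to be zero, which is absurd. So $T(Z,Z)$ contains no prime $n \geq 7$.

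Now let $m \geq 1$, and choose a prime $r > \max(m, 5)$. Let $L > 1$ be the trace of $G^r$. Since $\det G^r = -1$, the Cayley--Hamilton theorem gives
\begin{equation}\label{eq-CH}
G^{2r} = I + L G^r.
\end{equation}
Let $\ell$ be a prime factor of $L$. By \eqref{eq-CH} it divides $F_{2r}$, so $\ell > r$. Hence $n_0 := r\ell$ is coprime to $m$.

We claim that $\ell$ does not divide $F_k$ for any odd $k$. Otherwise $G^k$ would be a scalar matrix of determinant $-1$ modulo $\ell$, so that $G^{2k} \equiv -I$. Then $G^{2kr} \equiv -I$, as $r$ is odd. But $G^{2kr} \equiv I$ by \eqref{eq-CH}, and $\ell \neq 2$. This proves the claim.

Let $\zeta$ be a root of unity of order $\ell L$. This order divides $L^2$, and \eqref{eq-CH} gives
\[ G^{2(i + rj)} \equiv G^{2i} + jL\, G^{2i + r} \pmod{L^2} \]
for all $i, j \geq 0$. Taking $i = 0$ and $j = \ell$, we see that $G^{2n_0} \equiv I \pmod{\ell L}$. Comparing off-diagonal entries, we also obtain
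\[ \sum_{k=0}^{n_0 - 1} \zeta^{F_{2k}} = \sum_{i=0}^{r-1} \zeta^{F_{2i}} \sum_{j=0}^{\ell - 1} (\zeta^L)^{j F_{2i+r}}. \]
Here $\zeta^L$ has order $\ell$, and $2i + r$ is odd. By the claim, every inner sum vanishes. Thus $\sigma^{n_0}$ fixes the point $(\zeta, 1, 0)$ of $Z$, and all positive multiples of $n_0$ lie in $T(Z,Z)$.
\end{proof}

For a projective example we use torsion points in place of roots of unity. Let $\alpha$ be the group automorphism
\[ \alpha(x_1, x_2, x_3, x_4) := (x_1 + x_2,\ x_2,\ x_3 + x_4,\ x_3) \]
of $E^4$, and put $Z_0 := \{(0,s,0,s) \mid s \in E\}$ and $Y_0 := \{x_1 = x_3 = 0\}$.

\begin{proposition}\label{prop-fourfold}
Let $X$ be the blowup of $E^4$ at the origin, and let $\sigma$ be the lift of $\alpha$. Let $Z$ and $Y$ be the strict transforms of $Z_0$ and $Y_0$. Then
\[ T(Z,Y) = \{ n \geq 1 \mid \gcd(n, F_n) > 1 \}, \]
and this set is not eventually periodic.
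\end{proposition}

\begin{proof}
We have $\alpha^n(0,s,0,s) = (ns,\ s,\ F_n s,\ F_{n-1} s)$. So $\alpha^n Z_0$ meets $Y_0$ away from the origin exactly when $\gcd(n, F_n) > 1$. At the origin, the tangent line to $\alpha^n Z_0$ has direction $(n, 1, F_n, F_{n-1})$. For $n \geq 1$ this is not tangent to $Y_0$, so $\sigma^n Z$ and $Y$ do not meet on the exceptional divisor. Lemma~\ref{lem-tor} now gives the formula for $T(Z,Y)$.

Let $r \geq 7$ be prime. Every prime factor of $F_r$ divides $F_{2r}$, and so exceeds $r$. Hence $r \notin T(Z,Y)$. If $\ell$ is such a factor, then $\ell$ divides $\gcd(n, F_n)$ whenever $r\ell$ divides $n$. Since $r$ may be taken arbitrarily large, Lemma~\ref{lem-aperiodic} applies.
\end{proof}

\section{Reading divisors from Gauss sums}\label{GAUSS}

To prove Theorem~\ref{ithm-universal}, we need polynomial equations that force a coordinate to be an integer. Such equations come from the classical evaluation of the absolute value of a Gauss sum. For $n \geq 1$ and $q \in \kk^*$, put
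\[ g_n(q) := \sum_{j=0}^{n-1} q^{j^2}. \]

\begin{lemma}\label{lem-gauss}
Let $n \geq 1$ and $e \in \kk$. There is $q \in \kk^*$ with
\begin{equation}\label{eq-gauss}
q^{2n} = q^{n^2} = 1 \qquad \text{and} \qquad e\, g_n(q)\, g_n(q^{-1}) = n^2
\end{equation}
if and only if $e$ is a positive integer dividing $n$.
\end{lemma}

\begin{proof}
Suppose that $q^{2n} = q^{n^2} = 1$. Then $q^{j^2}$ depends only on $j$ modulo $n$. Let $f$ be the order of $q^2$, which divides $n$, and let $\epsilon := q^{f^2} \in \{1, -1\}$. Summing over residues modulo $n$, we have
\[ g_n(q)\, g_n(q^{-1}) = \sum_{h, j} q^{(j+h)^2 - j^2} = \sum_h q^{h^2} \sum_j q^{2hj} = n \sum_{i=0}^{n/f - 1} \epsilon^{i}. \]
If $\epsilon = 1$, this is $n^2/f$. If $\epsilon = -1$, then $\epsilon^{n/f} = q^{n^2} = 1$ shows that $n/f$ is even, and the sum is zero. So \eqref{eq-gauss} implies that $e = f$.

Conversely, let $e$ be a positive divisor of $n$. Take $q$ of order $e$ if $e$ is odd, and of order $2e$ if $e$ is even. Then $q^2$ has order $e$ and $q^{e^2} = 1$. Hence $q^{2n} = q^{n^2} = 1$, and the computation above gives \eqref{eq-gauss}.
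\end{proof}

\begin{notation}\label{not-gauss}
Let $X := \Gm^{3r} \times \Aff^{3r+1}$. For $1 \leq i \leq r$, we use invertible coordinates $q_i, x_i, y_i$ and affine coordinates $t_i, t_i', e_i$. The last affine coordinate is $m$. Let $\sigma$ fix each $q_i$ and $e_i$, and act on the other coordinates by
\[ x_i \mapsto q_i^2 x_i, \quad y_i \mapsto q_i x_i y_i, \quad t_i \mapsto t_i + y_i, \quad t_i' \mapsto t_i' + y_i^{-1}, \quad m \mapsto m + 1. \]
This map is triangular, and so is an automorphism. For $P \in \ZZ[m, e_1, \ldots, e_r]$, define
\begin{align*}
Z &:= \{ x_i = y_i = 1,\ t_i = t_i' = 0 \text{ for all } i;\ \ m = 0 \}, \\
Y_P &:= \{ x_i = y_i = 1,\ e_i t_i t_i' = m^2 \text{ for all } i;\ \ P(m, e_1, \ldots, e_r) = 0 \}.
\end{align*}
\end{notation}

\begin{proposition}\label{prop-gauss}
The iterate $\sigma^n$ has degree $O(n^2)$. An integer $n \geq 1$ lies in $T(Z, Y_P)$ if and only if $P(n, e_1, \ldots, e_r) = 0$ for some positive divisors $e_1, \ldots, e_r$ of $n$.
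\end{proposition}

\begin{proof}
Dropping the index $i$, induction shows that $\sigma^n$ acts by
\begin{gather*}
x \mapsto q^{2n} x, \qquad y \mapsto q^{n^2} x^n y, \qquad m \mapsto m + n, \\
t \mapsto t + \sum_{j=0}^{n-1} q^{j^2} x^j y, \qquad t' \mapsto t' + \sum_{j=0}^{n-1} (q^{j^2} x^j y)^{-1}.
\end{gather*}
This gives the bound on degrees.

The subvariety $Z$ is nonsingular of codimension $4r+1$. The subscheme $Y_P$ is a proper closed subscheme of the variety $\{x_i = y_i = 1 \text{ for all } i\}$, which has dimension $4r+1$. So Lemma~\ref{lem-tor} applies.

The points of $Z$ are parameterized by the $q_i$ and $e_i$. The image of such a point under $\sigma^n$ has coordinates
\[ x_i = q_i^{2n}, \quad y_i = q_i^{n^2}, \quad t_i = g_n(q_i), \quad t_i' = g_n(q_i^{-1}), \quad m = n. \]
It lies on $Y_P$ exactly when each pair $(q_i, e_i)$ satisfies \eqref{eq-gauss} and $P(n, e_1, \ldots, e_r) = 0$. The result follows from Lemma~\ref{lem-gauss}.
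\end{proof}

\section{The proofs of the main theorems}\label{FINAL}

\begin{proof}[Proof of Theorem~\ref{ithm-S}]
For (1), use Notation~\ref{not-rev} with $S := E \times \PP^{d-3}$. Let $Z$ be the graph of the map $S \to E^2$ that sends $(t,p)$ to $(t,0)$. By Proposition~\ref{prop-rev}, $Z$ is homologically transverse to every periodic subscheme, and there is a curve $Y$ meeting every $\sigma^n Z$. As $Z$ has codimension $2$, Lemma~\ref{lem-tor} shows that $T(Z,Y)$ contains every positive integer.

For (2), use Notation~\ref{not-wild}. By Proposition~\ref{prop-wild}, the only periodic subschemes are $\emptyset$ and $X$, and $Z$ is transverse to both. By the same proposition, $Y$ meets every $\sigma^n Z$. Since $2 + 2 < 5$, the set $T(Z,Y)$ again contains every positive integer.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{icor-ring}]
In both cases $X$ is the product of an abelian variety and a projective space, possibly a point. On the first factor, $\sigma$ is a unipotent group automorphism followed by a translation. On the second it is the identity. So $\sigma$ acts unipotently on divisors modulo numerical equivalence, and every ample $\LL$ is $\sigma$-ample.

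The ring is right noetherian by Theorem~\ref{ithm-idealizer} and part (2) of Propositions~\ref{prop-rev} and~\ref{prop-wild}. It is not left noetherian by Proposition~\ref{prop-ideal} and part (3) of the same two propositions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithm-BSS}]
Propositions~\ref{prop-threefold} and~\ref{prop-fourfold} give an affine threefold and a projective fourfold. In higher dimensions, take the product with an affine or projective space on which $\sigma$ acts trivially. Place $Z$ and $Y$ over one point of that space. By Lemma~\ref{lem-tor}, the set $T(Z,Y)$ does not change.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithm-universal}]
The description of $T(Z, Y_P)$ is Proposition~\ref{prop-gauss}. The polynomial $P = m - e_1^2$ gives the perfect squares.

Suppose that $P$ does not involve $m$. If $P$ has no zero in positive integers, then $T(Z,Y_P)$ is empty. If it has a zero $(e_1, \ldots, e_r)$ in positive integers, then $T(Z,Y_P)$ contains every positive multiple of $e_1 \cdots e_r$. For $r$ sufficiently large, no algorithm distinguishes these two cases, by the negative solution of Hilbert's tenth problem \cite{Matiyasevich}.
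\end{proof}

We close with the cases that our examples do not reach. We do not know whether Conjecture~\ref{conj-S} holds for wild automorphisms in dimension $3$ or $4$. We also do not know whether Conjecture~\ref{conj-BSS} holds for projective threefolds.

The projective counterexample of Proposition~\ref{prop-fourfold} involves the hyperbolic matrix $G$, whereas the automorphisms of polynomial growth in Theorem~\ref{ithm-universal} act on affine varieties. So Conjecture~\ref{conj-BSS} may still be true for projective varieties that carry a $\sigma$-ample sheaf. Corollary~\ref{icor-ring} shows that, even if it is, invariant subschemes alone will not determine which idealizers are noetherian.

\end{document}
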